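\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\defeq}{\stackrel{\textup{def}}{=}}

\title{A Simple 2-Approximation for Minimum Cost\\ Connectivity Orientation and Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of adding a cheapest set of edges to an undirected graph $G$ so that the result can be oriented to cover a given nonnegative crossing $G$-supermodular function. Singh and V\'egh obtained a 6-approximation by iterative rounding, with an analysis based on uncrossing partitions and co-partitions.

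We give a short proof of their theorem, which also improves the factor to 2. The algorithm solves a single linear program. The program has two copies of the edge variables, linked only through a common vector of in-degree corrections. Ordinary uncrossing of sets shows that all its extreme points are integral.
\end{abstract}

\section{Introduction}

In an augmentation problem we buy edges to raise the connectivity of a graph, and in an orientation problem we direct the edges already present to meet a connectivity requirement. The combined problem asks for a cheapest set of new edges after whose addition a good orientation exists. The main example of a requirement is \emph{$(k,\ell)$-edge-connectivity}, for integers $k\ge\ell\ge0$: each node other than a given root $r_0$ must have $k$ edge-disjoint directed paths from $r_0$, and $\ell$ edge-disjoint directed paths to $r_0$.

The two extreme cases have long been understood. For $\ell=0$, and more generally for intersecting supermodular demands, Khanna, Naor, and Shepherd \cite{KNS} solve the combined problem exactly. For $\ell=k$, the orientation theorem of Nash-Williams \cite{NW} turns it into the minimum cost $2k$-edge-connected subgraph problem, for which Khuller and Vishkin \cite{KV} gave a 2-approximation.

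Singh and V\'egh \cite{SV} gave a 6-approximation for all $k\ge\ell$, and indeed for all nonnegative crossing $G$-supermodular demands. We know of no other proof of a constant factor in this generality. They start from Frank's characterization of orientability \cite{Frank80}, which has an inequality for each partition and co-partition of the node set, and apply Jain's iterative rounding \cite{Jain} to the resulting relaxation. To find a variable of value at least $1/6$, they introduce strongly cross-free families of partitions and co-partitions, develop an uncrossing operation for them, arrange them in a forest, and count tokens along this forest.

Our proof uses none of these steps. Its starting point is a familiar device from directed network design: fix a root, cover the sets that avoid the root and the sets that contain it separately, and take the union of the two solutions. This is due to Frederickson and J\'aJ\'a \cite{FJ} for strong connectivity; see Melkonian and Tardos \cite{MT} for crossing supermodular demands. Applied directly to our problem, the device fails, because the two solutions may direct the same edge in opposite ways.

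We avoid the conflict by not letting either solution choose directions. Every edge receives an arbitrary reference direction in advance, and the effect of the eventual reorientation is represented by a vector $b$ of changes to the in-degrees. The two solutions buy their edges separately but must use the same $b$. For fixed $b$ we have a pure covering problem, so their union satisfies all the constraints. The main point is that the linear program choosing both solutions together with $b$ is integral.

This formulation is the contribution of the paper; the tools used to analyze it are classical. Describing orientations relative to a reference orientation is standard in the submodular flow approach \cite{Frank96}, and Lemma~\ref{lem:orient} is a form of Hakimi's theorem on orientations with prescribed degrees \cite{Hakimi}. Abdi, Cornu\'ejols, and Zambelli \cite{ACZ}, working with a fixed digraph, likewise first find an integral node vector satisfying two submodular systems and then realize it by a flow. For fixed integral $b$, each half of our program is integral by a theorem of Frank \cite{Frank79}. We combine the halves as in Edmonds's proof of the polymatroid intersection theorem \cite{Edmonds}, using two laminar families, and we obtain these families by the span argument of \cite{Jain,LRS}. All these arguments are given in full. Apart from Menger's theorem and its max-flow min-cut form, the only outside results we use are the standard consequences of the ellipsoid method stated in Section~\ref{sec:alg}.

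\subsection{Formal Statement of Results}

For the main example we obtain the following.

\begin{theorem}\label{thm:kl}
The problem of augmenting a graph at minimum cost so that it has a $(k,\ell)$-edge-connected orientation can be approximated within a factor of $2$ in polynomial time.
\end{theorem}

The general statement needs some notation. Graphs may have parallel edges. For $S\subseteq V$, let $\bar S\defeq V\setminus S$. For a vector $w$ and a set $X$ of its indices, let $w(X)\defeq\sum_{j\in X}w_j$. If $A$ is a set of arcs, then $\delta^{in}_A(S)$ and $\delta^{out}_A(S)$ are the sets of its arcs entering and leaving $S$. If $H$ is a set of edges or arcs, then $\delta_H(S,T)$ is the set of its members with one end in $S\setminus T$ and the other in $T\setminus S$. Replacing $\delta$ by $d$ denotes the cardinality.

Two sets $S,T\subseteq V$ \emph{cross} if none of $S\cap T$, $S\setminus T$, $T\setminus S$, $V\setminus(S\cup T)$ is empty. Given a graph $G=(V,E)$, a set function $f$ is \emph{crossing $G$-supermodular} if
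\begin{equation}\label{eq:Gsuper}
f(S)+f(T)\le f(S\cap T)+f(S\cup T)+d_E(S,T)
\end{equation}
whenever $S$ and $T$ cross. An arc set $A$ \emph{covers} $f$ if $d^{in}_A(S)\ge f(S)$ for all $S\subseteq V$, and a graph is \emph{$f$-orientable} if one of its orientations covers $f$.

\begin{center}
\fbox{\parbox{0.88\linewidth}{
\smallskip
Minimum Cost $f$-Orientable Subgraph Problem
\smallskip

\begin{tabularx}{\linewidth}{lX}
\textit{Input:} & A graph $G=(V,E)$, a set $E^*$ of further edges on $V$ with costs $c:E^*\to\RR_+$, and a crossing $G$-supermodular function $f:2^V\to\ZZ_+$.\\
\textit{Find:} & A set $F\subseteq E^*$ minimizing $c(F)$ subject to $(V,E\cup F)$ being $f$-orientable.
\end{tabularx}
}}
\end{center}

As in \cite{SV}, the function $f$ is given by a polynomial-time value oracle. We assume $f(\emptyset)=f(V)=0$, since otherwise there is no solution.

\begin{theorem}\label{thm:main}
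The Minimum Cost $f$-Orientable Subgraph Problem can be approximated within a factor of $2$ in polynomial time.
\end{theorem}

The main theorem of \cite{SV} is this statement with 6 in place of 2. To derive Theorem~\ref{thm:kl}, let $f(S)=k-(k-\ell)\,|S\cap\{r_0\}|$ for $\emptyset\ne S\subsetneq V$. This function is nonnegative, and $f(S)+f(T)=f(S\cap T)+f(S\cup T)$ for crossing sets. By Menger's theorem, covering $f$ is the same as being $(k,\ell)$-edge-connected.

\section{Approximation Algorithm for $f$-Orientable Subgraph}

This section contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:lp} sets up the linear program and the algorithm, and reduces the analysis to the integrality of the program (Theorem~\ref{thm:integral}). Section~\ref{sec:extreme} describes an extreme point by two laminar families, and Section~\ref{sec:integral} deduces integrality from this description.

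\subsection{Linear Programming Formulations}\label{sec:lp}

Direct every edge of $E\cup E^*$ arbitrarily. This \emph{reference orientation} stays fixed, and for $H\subseteq E\cup E^*$ the symbols $d^{in}_H$ and $d^{out}_H$ refer to it. When $\delta$ has no subscript, the subscript $E^*$ is understood.

\begin{lemma}\label{lem:orient}
Let $H\subseteq E\cup E^*$. The graph $(V,H)$ is $f$-orientable if and only if there is a vector $b\in\ZZ^V$ with $b(V)=0$ and
\begin{equation}\label{eq:orient}
d^{in}_H(S)+b(S)\ge f(S)\qquad\forall\,S\subseteq V.
\end{equation}
Given such a vector, an orientation covering $f$ can be found by one maximum flow computation.
\end{lemma}

\begin{proof}
Every orientation $A$ of $H$ arises from the reference orientation by reversing a set $R\subseteq H$. Let $b^R_v\defeq d^{out}_R(\{v\})-d^{in}_R(\{v\})$. Then $b^R(V)=0$, and for all $S\subseteq V$,
\begin{equation}\label{eq:reverse}
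d^{in}_A(S)=d^{in}_H(S)+d^{out}_R(S)-d^{in}_R(S)=d^{in}_H(S)+b^R(S).
\end{equation}
This proves necessity. For sufficiency, it is enough to find $R$ with $b^R=b$. Applying \eqref{eq:orient} to $\bar S$ and using $f\ge0$, we get
\[
b(S)=-b(\bar S)\le d^{in}_H(\bar S)=d^{out}_H(S)\qquad\forall\,S\subseteq V.
\]
Give the arcs of $H$ capacity 1. Add a source $s$ with an arc of capacity $b_v$ to each $v$ with $b_v>0$, and a sink $t$ with an arc of capacity $-b_v$ from each $v$ with $b_v<0$. The arcs at $s$ and the arcs at $t$ have the same total capacity $\beta$. The cut leaving $S\cup\{s\}$ has capacity $\beta-b(S)+d^{out}_H(S)\ge\beta$, so there is an integral flow of value $\beta$. It saturates all arcs at $s$ and $t$, and hence the arcs of $H$ that carry flow form the required set $R$.
\end{proof}

Let $p(S)\defeq f(S)-d^{in}_E(S)$. By Lemma~\ref{lem:orient}, the following program is a relaxation of our problem. The variables $b$ are unrestricted in sign.
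\begin{equation}\tag{LP1}\label{lp1}
\begin{aligned}
\text{minimize}\quad & \sum_{e\in E^*}c_ex_e\\
\text{s.t.}\quad & x(\delta^{in}(S))+b(S)\ge p(S) && \forall\,S\subseteq V\\
& b(V)=0\\
& x\in[0,1]^{E^*},\quad b\in\RR^V.
\end{aligned}
\end{equation}

Fix any node $r$ and let $V_0\defeq V\setminus\{r\}$. The sets containing $r$ are the complements $\bar S$ of the sets $S\subseteq V_0$, and we have $\delta^{in}(\bar S)=\delta^{out}(S)$ and $b(\bar S)=-b(S)$. Giving these sets their own copy of $x$, we obtain the program that the algorithm solves.
\begin{equation}\tag{LP2}\label{lp2}
\begin{aligned}
\text{minimize}\quad & \sum_{e\in E^*}c_e(x^1_e+x^2_e)\\
\text{s.t.}\quad & x^1(\delta^{in}(S))+b(S)\ge p(S) && \forall\,\emptyset\ne S\subseteq V_0\\
& x^2(\delta^{out}(S))-b(S)\ge p(\bar S) && \forall\,\emptyset\ne S\subseteq V_0\\
& x^1,x^2\in[0,1]^{E^*},\quad b\in\RR^{V_0}.
\end{aligned}
\end{equation}
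For a point $(x^1,x^2,b)$, feasible or not, denote the slacks of the two constraints of $S$ by
\[
\sigma_1(S)\defeq x^1(\delta^{in}(S))+b(S)-p(S),\qquad
\sigma_2(S)\defeq x^2(\delta^{out}(S))-b(S)-p(\bar S).
\]
The next inequality provides both the separation algorithm and the uncrossing step.

\begin{claim}\label{cl:slack}
If $S,T\subseteq V_0$ and $S\cap T\ne\emptyset$, then for $i=1,2$,
\[
\sigma_i(S)+\sigma_i(T)\ge\sigma_i(S\cap T)+\sigma_i(S\cup T)+x^i(\delta(S,T)).
\]
\end{claim}

\begin{proof}
Write $\chi(\cdot)$ for the indicator vector of a set of arcs. Checking each arc separately shows that, for any arc set $H$ and any two subsets $S,T$ of $V$,
\begin{equation}\label{eq:cut}
\chi(\delta^{in}_H(S))+\chi(\delta^{in}_H(T))
=\chi(\delta^{in}_H(S\cap T))+\chi(\delta^{in}_H(S\cup T))+\chi(\delta_H(S,T)),
\end{equation}
and the same holds with $\delta^{out}$ in place of $\delta^{in}$. Take $H=E$, sum the coordinates, and subtract the result from \eqref{eq:Gsuper}. The terms $d_E(S,T)$ cancel, and so
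\begin{equation}\label{eq:psuper}
p(S)+p(T)\le p(S\cap T)+p(S\cup T)\qquad\text{for all crossing }S,T\subseteq V.
\end{equation}
The function $S\mapsto p(\bar S)$ also satisfies \eqref{eq:psuper}, since complements of crossing sets cross.

Now let $S,T$ be as in the claim. If one contains the other, the claim is trivial. Otherwise they cross, as neither contains $r$. The claim then follows from \eqref{eq:cut} for $H=E^*$, from \eqref{eq:psuper}, and from $b(S)+b(T)=b(S\cap T)+b(S\cup T)$.
\end{proof}

\subsubsection{The Algorithm}\label{sec:alg}

The algorithm is shown in Figure~\ref{fig:alg}. Its analysis rests on the following theorem.

\begin{figure}[ht]
\centering
\fbox{\parbox{0.92\linewidth}{
\textsl{Input:} An instance $(G,E^*,c,f)$.\\
\textsl{Output:} A set $F\subseteq E^*$ such that $(V,E\cup F)$ is $f$-orientable, if there is one.
\begin{enumerate}
\item Choose any reference orientation of $E\cup E^*$ and any node $r$.
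\item Find an optimal extreme point $(x^1,x^2,b)$ of \eqref{lp2}. If \eqref{lp2} is infeasible, report that the instance has no solution.
\item Return $F=\{e\in E^*: x^1_e=1\text{ or }x^2_e=1\}$.
\end{enumerate}
}}
\caption{The 2-approximation algorithm}\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:integral}
Every extreme point of \eqref{lp2} is integral.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Cost.} If $(x,b)$ is feasible for \eqref{lp1}, then $(x,x,b|_{V_0})$ is feasible for \eqref{lp2} and has twice the cost. Thus \eqref{lp2} is feasible whenever the instance is, and its optimum is at most twice that of \eqref{lp1}. Since $c\ge0$, the output satisfies $c(F)\le\sum_e c_e(x^1_e+x^2_e)$, which is therefore at most twice the cost of an optimal solution.

\emph{Feasibility.} By Theorem~\ref{thm:integral}, $b$ is integral and $x^1,x^2\le\chi(F)$. Extend $b$ to $V$ by $b_r\defeq-b(V_0)$. For $\emptyset\ne S\subseteq V_0$, the two constraints of $S$ give
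\[
d^{in}_F(S)+b(S)\ge p(S),\qquad
d^{in}_F(\bar S)+b(\bar S)=d^{out}_F(S)-b(S)\ge p(\bar S).
\]
So \eqref{eq:orient} holds for $H=E\cup F$, the cases $S=\emptyset$ and $S=V$ being trivial. By Lemma~\ref{lem:orient}, $(V,E\cup F)$ has an orientation covering $f$, and we can compute one.

\emph{Running time.} We use two results of Gr\"otschel, Lov\'asz, and Schrijver \cite{GLS}. First, a rational submodular function with a polynomial-time value oracle can be minimized in polynomial time. Second, for a polytope defined by inequalities of polynomial encoding length, a polynomial-time separation algorithm yields a polynomial-time algorithm that finds an extreme point minimizing a given linear function, or decides that the polytope is empty.

The feasible region of \eqref{lp2} is a polytope, because the two constraints of $\{v\}$ bound $b_v$ from both sides. To separate, first check that $x^1,x^2\in[0,1]^{E^*}$. Then, by Claim~\ref{cl:slack}, the function $X\mapsto\sigma_i(X\cup\{v\})$ is submodular on the subsets of $V_0\setminus\{v\}$, for each $v\in V_0$ and $i=1,2$. Minimizing these $2|V_0|$ functions finds a violated constraint if there is one.
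\end{proof}

It remains to prove Theorem~\ref{thm:integral}.

\subsection{Extreme Point Solution}\label{sec:extreme}

Fix an extreme point $z=(x^1,x^2,b)$ of \eqref{lp2}, and let $J$ be the set of variables whose values are not integers. For $i=1,2$ and $\emptyset\ne S\subseteq V_0$, let $a_i(S)\in\RR^J$ be the vector of coefficients of these variables in $\sigma_i(S)$. Call $S$ \emph{$i$-tight} if $\sigma_i(S)=0$.

A family of sets is \emph{laminar} if any two members are disjoint or nested. For subsets of $V_0$, this just means that no two members cross. Let $\LL_i$ be an inclusionwise maximal laminar family of $i$-tight sets.

\begin{lemma}\label{lem:span}
The vectors $a_i(S)$, for $i=1,2$ and $S\in\LL_i$, span $\RR^J$.
\end{lemma}

\begin{proof}
The vectors $a_i(S)$ of all tight constraints span $\RR^J$. Otherwise, some nonzero $w\in\RR^J$ is orthogonal to all of them. Extend $w$ by zeros outside $J$. As no variable in $J$ has value 0 or 1, both points $z\pm\varepsilon w$ are feasible for small $\varepsilon>0$, contradicting extremality.

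It therefore suffices to show, for each $i$, that $a_i(S)$ lies in $W\defeq\operatorname{span}\{a_i(T):T\in\LL_i\}$ for every $i$-tight set $S$. We use induction on the number of members of $\LL_i$ that cross $S$. If there are none, then $S\in\LL_i$ by maximality. Otherwise, let $T\in\LL_i$ cross $S$. In Claim~\ref{cl:slack}, the left side is zero and the three terms on the right are nonnegative. Hence $S\cap T$ and $S\cup T$ are $i$-tight, and the variables $x^i_e$ with $e\in\delta(S,T)$ are zero. In particular these variables are not in $J$, so \eqref{eq:cut} gives
\begin{equation}\label{eq:rows}
a_i(S)=a_i(S\cap T)+a_i(S\cup T)-a_i(T).
\end{equation}

We check that $S\cap T$ and $S\cup T$ each cross fewer members of $\LL_i$ than $S$ does. The set $T$ crosses $S$ but neither of them. Now let $X\in\LL_i$ be a set that does not cross $S$; it does not cross $T$ either. If $X$ contains one of $S,T$, then it meets the other without being contained in it, and so $X\supseteq S\cup T$. If not, then $X$ is contained in or disjoint from each of $S$ and $T$, so it lies within one of $S\cap T$, $S\setminus T$, $T\setminus S$, $V\setminus(S\cup T)$. In both cases $X$ crosses neither $S\cap T$ nor $S\cup T$.

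By induction, $a_i(S\cap T)$ and $a_i(S\cup T)$ belong to $W$. By \eqref{eq:rows}, so does $a_i(S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:integral}}\label{sec:integral}

Suppose that $J\ne\emptyset$. Consider the equations $\sigma_i(S)=0$ for $i=1,2$ and $S\in\LL_i$, and substitute the integer values of the variables outside $J$. This is a system in the variables $J$, with integral right-hand side, that is satisfied by $z|_J$. By Lemma~\ref{lem:span}, it has rank $|J|$.

The \emph{parent} of $S\in\LL_i$ is the smallest member of $\LL_i$ strictly containing $S$, if there is one, and $S$ is then a \emph{child} of that set. Within each family, subtract from the equation of every set the original equations of its children. This transformation is triangular with unit diagonal, so the rank is still $|J|$ and the right-hand side is still integral. Let $M$ be the new coefficient matrix.

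\begin{claim}\label{cl:column}
Each column of $M$ has at most one entry $+1$, at most one entry $-1$, and no other nonzero entries.
\end{claim}

\begin{proof}
Suppose that, among the original equations of $\LL_i$, a variable occurs exactly in those of $S_1\subset\dots\subset S_q$, always with the same coefficient $\alpha$, and that each $S_{j+1}$ is the parent of $S_j$. After the subtraction, it has coefficient $\alpha$ at $S_1$, coefficient $-\alpha$ at the parent of $S_q$ if there is one, and coefficient zero elsewhere in $\LL_i$. We apply this to the three kinds of variables; an empty chain contributes nothing.
\begin{itemize}
\item For an arc $e=(u,v)$, the variable $x^1_e$ occurs for the members of $\LL_1$ that contain $v$ but not $u$. These form such a chain, with $\alpha=1$. The variable does not occur for $\LL_2$.
\item Likewise, $x^2_e$ occurs, with $\alpha=1$, for the members of $\LL_2$ that contain $u$ but not $v$, and does not occur for $\LL_1$.
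\item The variable $b_v$ occurs for all members that contain $v$, with $\alpha=1$ in $\LL_1$ and $\alpha=-1$ in $\LL_2$. In both chains the largest set has no parent. So $\LL_1$ contributes at most a single $+1$, and $\LL_2$ at most a single $-1$.\qedhere
\end{itemize}
\end{proof}

It follows by induction that every square submatrix of $M$ has determinant $0$ or $\pm1$: either some column has at most one nonzero entry and we expand along it, or the rows sum to zero. Choose $|J|$ linearly independent rows of $M$. Their determinant is $\pm1$, so $z|_J$ is integral by Cramer's rule. This contradicts the definition of $J$, and proves Theorem~\ref{thm:integral}. \qed

\section{Discussion}

The factor 2 is lost in one place, where $x$ is replaced by two copies. Claim~\ref{cl:column} shows what this achieves. An edge variable can leave two nonzero entries in each laminar family in which it occurs, so we let it occur in only one. A node variable leaves at most one entry in each family, so the two families can share it. Any improvement of the factor would apply to $k=\ell=1$, that is, to the minimum cost 2-edge-connected spanning subgraph problem. For general costs, 2 is still the best factor known for that problem; see \cite{bounded}.

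The analysis compares $c(F)$ with the optimum of \eqref{lp1}, and so it also bounds the integrality gap of the cut relaxation in \cite{SV} by 2. A solution of that relaxation consists of $x\in[0,1]^{E^*}$ and a splitting of the value of each edge ($x_e$ on $E^*$, and 1 on $E$) between its two directions, such that the total value entering each set $S$ is at least $f(S)$. Regard the part directed against the reference orientation as a fractional set $R$ of reversed arcs. The computation \eqref{eq:reverse} then shows that $(x,b^R)$ is feasible for \eqref{lp1}. The intermediate result of \cite{SV} on large coordinates of extreme points of the partition relaxation is bypassed here, and we do not reprove it.

Nonnegativity of $f$ is used only in Lemma~\ref{lem:orient}, where it guarantees that the vector $b$ can be realized by reversing arcs. Demands arising from mixed graphs may be negative. Theorem~\ref{thm:integral} still holds for them, but $b$ may no longer come from an orientation. This agrees with the separate result of Singh and V\'egh \cite{SV} that the natural relaxation for mixed graphs has integrality gap $\Omega(|V|)$.

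\end{document}
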